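\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{mathtools}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\m{\mathfrak{m}}
\newcommand\sll{\mathfrak{sl}}
\newcommand\irr{\mathrm{irr}}
\newcommand\red{\mathrm{red}}
\newcommand\ordi{\mathrm{ord}}
\newcommand\sups{\mathrm{ss}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
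\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Uniform open image for semistable abelian varieties]{A uniform open image theorem for semistable abelian varieties of $\GL_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serre and Mazur showed that the mod $p$ Galois representation of a semistable elliptic curve over $\Q$ is surjective for all $p\geq 11$. Ribet later found an analogue in higher dimension, which excludes the primes $2$ and $3$ and the Eisenstein primes. In this article, we prove a uniform adelic theorem with no excluded primes. For every semistable abelian variety of $\GL_2$-type over $\Q$, the image of $\Gal(\overline{\Q}/\Q^{\mathrm{ab}})$ has index bounded in terms of the dimension alone in an explicit group attached to the ring that the Galois action generates. Away from $6$, the two groups coincide. The bound does not involve the height, the conductor, the endomorphism field, or the rational torsion. The proof combines a product formula for the commutator subgroup with a study of the Lie rings spanned by inertia.
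\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over $\Q$. The Galois action on the adelic Tate module $T(A)=\varprojlim A[n]$ is described by a representation
\[
\rho_A\colon \Gal(\overline{\Q}/\Q)\longrightarrow \Aut(T(A)),
\]
whose image we denote by $G_A$. We write $G_A'$ for the closed commutator subgroup of $G_A$, which is the image of $\Gal(\overline{\Q}/\Q^{\mathrm{ab}})$.

For a non-CM elliptic curve $E$, Serre \cite{Serre} proved that $G_E$ is open in $\GL_2(\widehat{\Z})$, and asked whether the nonsurjective primes are bounded independently of $E$. This question is still open. It has a positive answer for curves with a rational isogeny \cite{Lemos}, and for semistable curves by the following classical result.

\begin{theorem}[Serre \cite{Serre}, Mazur \cite{Mazur}]\label{t:mazur}
If $E/\Q$ is a semistable elliptic curve, then its mod $p$ Galois representation is surjective for every prime $p\geq 11$.
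\end{theorem}

We say that $A$ is \emph{of $\GL_2$-type} if it is isogenous over $\Q$ to a product of simple abelian varieties $A_i$, each with $\End_\Q(A_i)\otimes\Q$ a number field $K_i$ of degree $\dim A_i$. Semistable examples include products of semistable elliptic curves and all quotients of $J_0(N)$ with $N$ squarefree. Let $K$ be the product of the $K_i$, taken over the distinct isogeny classes. Then $G_A$ is a subgroup of $\prod_p\GL_2(K\otimes\Q_p)$. Throughout, $\tr$ and $\det$ refer to these $2\times2$ matrices.

Ribet proved an open image theorem for abelian varieties with real multiplication \cite{RibetRM}. In \cite{RibetSS}, he extended the group theory behind Theorem \ref{t:mazur} to semistable representations with larger coefficient rings. His main application was the following.

\begin{theorem}[Ribet \cite{RibetSS}]\label{t:ribet}
Let $N$ be prime and let $\mathbb{T}$ be the Hecke algebra of $J_0(N)$. If $p\geq5$ is a prime not dividing $N-1$, then the $p$-adic Galois image of $J_0(N)$ is $\{x\in\GL_2(\mathbb{T}\otimes\Z_p):\det x\in\Z_p^\times\}$.
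\end{theorem}

The method does not apply at $2$, at $3$, or at primes where a residual representation is reducible, so it gives no bound for the adelic image. The structure theory of Pink \cite{Pink} and Bella\"iche \cite{Bellaiche} covers residually reducible representations, but it requires $p$ to be odd. Moreover, Bella\"iche shows that no congruence subgroup is to be expected in general when the projective residual image has order $2$, as it does at an Eisenstein prime above $3$. The uniform $p$-adic theorem of Cadoret and Tamagawa \cite{CT} applies to families over a curve. Explicit results for varieties of $\GL_2$-type have been obtained from isogeny estimates, and these depend on the height of $A$; see \cite{Lombardo, Explicit}.

In this article, we prove a uniform theorem at all primes simultaneously. To state it, let $\Lambda_A$ be the closed subring of $\End(T(A))$ generated by $G_A$. This ring records the linear constraints on the Galois action, such as those coming from endomorphisms, isogenies, and congruences between factors. Let $J_A\subseteq\Lambda_A$ be the closed two-sided ideal generated by all $xy-yx$, and set
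\[
S_A\coloneqq\{x\in 1+J_A:\det x=1\}.
\]
This group contains the commutator subgroup of $\Lambda_A^\times$, so $G_A'\subseteq S_A$. At a prime where $\Lambda_A$ is a matrix ring $M_2(R)$, as in Theorem \ref{t:ribet}, the corresponding factor of $S_A$ is simply $\SL_2(R)$.

For a non-CM elliptic curve $E/\Q$, the adelic index equals $[\SL_2(\widehat\Z):G_E']$ by \cite[Lemma 1.7]{Zywina}, and the $p$-adic factor of $S_E$ is $\SL_2(\Z_p)$ for $p>37$ by \cite{Mazur}. A uniform bound on $[S_E:G_E']$ would therefore answer Serre's question. Our main result establishes such a bound for semistable varieties in every dimension.

\begin{theorem}\label{t:main}
There is an absolute constant $C\in\Z_{>0}$ with the following property. Let $A/\Q$ be a semistable abelian variety of $\GL_2$-type and dimension $g$. Write $S_A=\prod_pS_p$, and let $G_6$ be the $6$-adic Galois image of $A$.
\begin{enumerate}
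\item We have $G_A'=G_6'\times\prod_{p\geq5}S_p$.
\item The group $G_A'$ contains every $x\in 1+6^{Cg}J_A$ with $\det x=1$.
\end{enumerate}
In particular,
\[
[S_A:G_A']\leq 6^{4Cg^2}.
\]
\end{theorem}

Some dependence on $g$ is necessary. If $A$ is a product of $g$ semistable elliptic curves whose $2$-division fields are distinct $S_3$-extensions, then the $2$-adic part of $\Lambda_A$ is $M_2(\Z_2)^g$, and $[S_A:G_A']\geq 2^g$.

We also obtain a bound for $G_A$ itself inside
\[
U_A\coloneqq\{x\in\Lambda_A^\times:\det x\in\widehat\Z^\times\},
\]
the adelic version of the group in Theorem \ref{t:ribet}. Here rational torsion has to enter. It does so through the \emph{Eisenstein number} $n_A$ defined in Section \ref{s:index}, which divides $\#A(\F_\ell)\cdot\#A(\F_{\ell'})$ for any two distinct primes $\ell,\ell'$ of good reduction.

\begin{corollary}\label{c:index}
With $A$ and $C$ as in Theorem \ref{t:main}, we have
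\[
[U_A:G_A]\leq\bigl(6^{Cg}\,n_A^{4g+1}\bigr)^{4g}.
\]
Thus $[U_A:G_A]$ is bounded in terms of $g$ alone if $A$ has good reduction at $2$ and $3$. In general it is at most $(\log N)^{C'g^3}$, where $N$ is the product of the primes of bad reduction and $C'$ is absolute.
\end{corollary}

We do not bound the ring $\Lambda_A$ from below. That would require higher-dimensional versions of Mazur's isogeny theorem and of the Frey--Mazur conjecture, which we do not prove. Theorem \ref{t:main} says that, for semistable varieties of $\GL_2$-type, these linear obstructions are the only ones.

Section \ref{s:prelim} collects the facts about inertia that we need, along with a lemma that separates the primes. In Section \ref{s:large}, we prove part (1) of Theorem \ref{t:main}. The $p$-adic statements there are essentially due to Ribet \cite{RibetSS} and Bella\"iche \cite{Bellaiche}, and we include short proofs in the form we use. For elliptic curves with a rational isogeny of degree $5$, $7$, or $13$, a splitting of the commutator subgroup into a $6$-adic and a $p$-adic factor was obtained from Goursat's lemma in \cite{FGMR}. The main new work is in Sections \ref{s:lie} and \ref{s:small}, where we treat the primes $2$ and $3$. We assemble the results in Section \ref{s:index}.

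\section{Preliminaries}\label{s:prelim}

\subsection{Galois Representations}

From now on, $A$ is as in Theorem \ref{t:main} and $G\coloneqq G_A$. We write $[X,Y]=XY-YX$ and $(x,y)=xyx^{-1}y^{-1}$. For $\Z_p$-modules $L$ and $M$ of matrices, $[L,M]$ is the $\Z_p$-span of the brackets. The symbol $O(g)$ stands for a nonnegative integer that is at most an absolute constant times $g$.

By \cite{RibetQ, KW}, each $A_i$ is isogenous to the abelian variety attached to a newform of weight $2$. Since $A$ is semistable, these newforms have squarefree level and trivial character. Thus the $p$-adic representation
\[
\rho_p\colon\Gal(\overline\Q/\Q)\longrightarrow\GL_2(K\otimes\Q_p)=\prod_{v\mid p}\GL_2(K_v)
\]
has as its determinant the cyclotomic character $\chi=\chi_p$. Let $G_p$ be its image, and let $\overline\rho_v$ be the semisimplified reduction at $v$, viewed over $\overline\F_p$.

We have $\Lambda_A=\prod_p\Lambda_p$ and $J_A=\prod_pJ_p$, where $\Lambda_p$ is the $\Z_p$-span of $G_p$. It is free of rank at most $4g$ over $\Z_p$. Let $R_p$ be the $\Z_p$-algebra generated by $\tr G_p$. Since $\tr x=x+\det(x)x^{-1}$, it is a central subring of $\Lambda_p$. The ring $R_p$ is the product of its localizations $R_\m$, and $\Lambda_p$ and $J_p$ decompose accordingly. Each $v$ lies over one $\m$, and $\m$ determines $\overline\rho_v$ up to an automorphism of $\overline\F_p$.

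We regard a subgroup of one factor of a product as a subgroup of the whole product, with trivial components elsewhere. For example, ``$S_p\subseteq G'$'' is a statement about the adelic group.

\begin{lemma}\label{l:carayol}
Let $K'$ be a product of some of the $K_v$ with $v\mid p$, and let $\Gamma\subseteq\GL_2(K')$ be a compact group with determinants in $\Z_p^\times$. Let $R$ be the $\Z_p$-algebra generated by $\tr\Gamma$. If the reduction of $\Gamma$ at each of these $v$ is absolutely irreducible, then after a change of basis the $\Z_p$-span of $\Gamma$ is $M_2(R)$.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 2]{Carayol}, applied to each local factor of $R$, we may assume $\Gamma\subseteq\GL_2(R)$. The span of $\Gamma$ contains $R$, so the claim follows from Burnside's theorem and Nakayama's lemma.
\end{proof}

\subsection{Inertia}

By Minkowski's theorem, $\Gal(\overline\Q/\Q)$ is topologically generated by its inertia groups. We fix one inertia group $I_p$ above each prime $p$.

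\begin{lemma}\label{l:inertia}
Let $v\mid p$.
\begin{enumerate}
\item Inertia at any prime $\ell\neq p$ acts on $K_v^2$ by unipotent matrices.
\item One of the following holds.
\begin{itemize}
\item ($v$ is \emph{ordinary}.) Every $\sigma\in I_p$ has eigenvalues $1$ and $\chi(\sigma)$ on $K_v^2$.
\item ($v$ is \emph{supersingular}.) The corresponding factor $A_i$ has good reduction at $p$, and $\overline\rho_v|_{I_p}$ is the sum of the two fundamental characters of level $2$.
\end{itemize}
\item If $\overline\rho_v$ is reducible, then $v$ is ordinary and $\overline\rho_v\cong 1\oplus\overline\chi$.
\item If $\overline\rho_v$ is irreducible, then it is ramified at some $\ell\neq p$ or wildly ramified at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Grothendieck's criterion for semistability. If $A_i$ has bad reduction at $p$, then the reduction is purely toric, and $v$ is ordinary by $p$-adic uniformization. Otherwise (2) is due to Deligne and Fontaine; see \cite[Theorems 2.5 and 2.6]{Edixhoven} and \cite[Theorem 3.1]{DDT}. In (3), both characters are unramified outside $p$ by (1). They are therefore powers of $\overline\chi$, and (2) identifies them. If (4) failed, then $\overline\rho_v$ would have Serre conductor $1$ and Serre weight $2$. No such irreducible representation exists, by \cite{Tate} for $p=2$ and \cite{Khare} for odd $p$.
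\end{proof}

Let $\sigma_p\in I_p$ lift a topological generator of tame inertia. The eigenvalues of $\overline\rho_v(\sigma_p)$ are $1$ and a generator of $\F_p^\times$ in the ordinary case. They are $\psi$ and $\psi^p$, for a generator $\psi$ of $\F_{p^2}^\times$, in the supersingular case. Their ratio has order $p-1$ or $p+1$, respectively. Hence
\begin{equation}\label{e:trace}
\tr\overline\rho_v(\sigma_p)\in\F_p^\times\quad\text{if $p\geq5$ or $v$ is supersingular.}
\end{equation}

\subsection{Sylow Subgroups}

The next lemma produces elements of $G'$ that are supported at a single prime.

\begin{lemma}\label{l:sylow}
Let $P$ be a Sylow pro-$p$ subgroup of $G$ and let $x\in P$. Suppose that $y\in P$, or that $p$ is odd and $y\in G$ normalizes $P$. Then $(y^2,x^2)$ has trivial image in $G_q$ for every prime $q\neq p$.
\end{lemma}

\begin{proof}
Let $v\mid q$. Since $G_q$ has an open pro-$q$ subgroup, the image $P_v$ of $P$ in $\GL_2(\overline K_v)$ is a finite $p$-group. If $p=2$, then $P_v$ consists of monomial matrices in some basis, so all squares in $P_v$ commute. If $p$ is odd, then $P_v$ is diagonalizable. Either it is scalar or $y$ permutes its two eigenlines, and in both cases $y^2$ centralizes it.
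\end{proof}

We will use without further comment that the image of $P$ in a quotient of $G$ contains every normal pro-$p$ subgroup of that quotient.

\section{Handling the Primes \texorpdfstring{$p\geq5$}{p at least 5}}\label{s:large}

Fix $p\geq5$. Write $R_p=R_\irr\times R_\red$ according to whether the residual representation is irreducible or reducible. We use the same subscripts for the factors of $\Lambda_p$, $J_p$, and $S_p$, and for the two projections of $G_p$.

\subsection{The Irreducible Part}

By Lemma \ref{l:carayol}, we may take $\Lambda_\irr=M_2(R_\irr)$. Then $S_\irr=\SL_2(R_\irr)$.

\begin{proposition}\label{p:irr}
We have $S_\irr\subseteq G'$.
\end{proposition}

\begin{proof}
Let $\m$ be a maximal ideal of $R_\irr$, with residue field $k$, and let $\overline G\subseteq\GL_2(k)$ be the image of $G$.

\emph{The residual image.} By Lemma \ref{l:inertia}(1) and (4), the order of $\overline G$ is divisible by $p$. By Dickson's classification, after conjugating over $\overline\F_p$ we have
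\[
\SL_2(k_0)\subseteq\overline G\subseteq\overline\F_p^\times\GL_2(k_0)
\]
for a finite field $k_0$. The resulting character $\overline G\to\overline\F_p^\times/k_0^\times$ kills every element with trace in $\F_p^\times$. By \eqref{e:trace}, the image of each inertia group is generated by such elements, so the character is trivial. As the traces generate $k$, we get $k_0=k$ and $\SL_2(k)\subseteq\overline G$. If $k=\F_5$, then $\overline G=\GL_2(\F_5)$ because the determinant is onto.

\emph{Lifting.} Let $H$ be the image of $G'$ in $\SL_2(R_\m)$. We claim that $H=\SL_2(R_\m)$. Since $[\sll_2,\sll_2]=\sll_2$, taking commutators shows that it is enough to prove this modulo $\m^2$. The $\F_p[\SL_2(k)]$-module $\sll_2(k)$ is simple, with endomorphism ring $k$. So the elements of $H$ that are trivial modulo $\m$ have image $\sll_2(k)\otimes V$ in $\sll_2(k)\otimes\m/\m^2$, for some $k$-subspace $V$.

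Suppose that $V\neq\m/\m^2$. Then $R_\m$ has a quotient $\overline R$ of length $2$ over which the image of $H$ maps isomorphically onto $\SL_2(k)$. We cannot have $\overline R=W(k)/p^2$, since for $p\geq 5$ every lift of $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ to that ring has order $p^2$. Thus $\overline R=k[\epsilon]$.

Consider an element $1+\epsilon X$ of the image of $G$ in $\GL_2(k[\epsilon])$. Its determinant lies in $\F_p$, so $\tr X=0$. Its commutators with $G$ lie in the image of $H$ and are trivial modulo $\epsilon$, so they are trivial. Hence $X=0$. The image of $G$ is therefore given by a class in $H^1(\overline G,\sll_2(k))$. This group vanishes, by \cite[Lemma 2.48]{DDT} if $k\neq\F_5$ and by \cite[Lemma 1.2]{Flach} if $k=\F_5$. It follows that all traces lie in $k$, although they generate $k[\epsilon]$. This contradiction proves the claim.

\emph{Distinct maximal ideals.} Each $\SL_2(R_\m)$ is perfect, and each of its proper closed normal subgroups dies in $\PSL_2(k)$. Suppose that $G'$ does not surject onto $\SL_2(R_\m)\times\SL_2(R_{\m'})$ for some $\m'\neq\m$. By Goursat's lemma, the two maps from $G'$ to $\PSL_2$ of the residue fields differ by an isomorphism. Such an isomorphism is the composite of a field isomorphism and a conjugation. After these identifications the two projective representations agree on $G'$, and hence on $G$, because $\PSL_2(k)$ has trivial centralizer in $\PGL_2(k)$.

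The two residual representations therefore differ by a character $\varepsilon$, and $\varepsilon^2=1$. By Lemma \ref{l:inertia}(1), $\varepsilon$ is unramified outside $p$. Comparing the ratios of the eigenvalues of $\sigma_p$ shows that $\m$ and $\m'$ are both ordinary or both supersingular, and then $\varepsilon(\sigma_p)=1$ by \eqref{e:trace}. So $\varepsilon=1$. Since the traces generate $R_p$, this gives $\m=\m'$, a contradiction. By \cite[Lemma 5.2.2]{RibetRM}, we conclude that $G'$ surjects onto $\SL_2(R_\irr)$.

\emph{Independence from the other factors.} Let $G^\flat$ be the image of $G$ in $G_\red\times\prod_{q\neq p}G_q$. Suppose that $G$ does not contain $\SL_2(R_\m)$. By Goursat's lemma, $\PSL_2(k)$, with its action of $G$, is then a chief factor of $G^\flat$. The group $G_\red$ is prosolvable. So this factor occurs in the projective image of some $\overline\rho_v$ of characteristic $q\neq p$. By Dickson's classification, this forces $k=\F_5$ and that projective image to be $A_5$. Then $G$ acts on the factor by inner automorphisms, which contradicts $\overline G=\GL_2(\F_5)$. Thus $G$ contains $\SL_2(R_\irr)$, and so does $G'$, as this group is perfect.
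\end{proof}

\subsection{The Reducible Part}\label{ss:red}

Suppose that $R\coloneqq R_\red$ is nonzero. By Lemma \ref{l:inertia}(3), it is a local ring with maximal ideal $\m$ and residue field $\F_p$, and $\tr x\equiv1+\det x\pmod\m$ on $G_\red$. We diagonalize an element $\sigma\in I_p$ for which $\chi(\sigma)$ topologically generates $\Z_p^\times$. In this basis, $G_\red$ contains $D\coloneqq\{\diag(t,1):t\in\Z_p^\times\}$. Let $\gamma\in\Z_p^\times$ have order $p-1$, and put $\delta\coloneqq\diag(\gamma,1)$.

The diagonal entries of $x\in G_\red$ can be solved for from $\tr x$ and $\tr\delta x$. They lie in $R$, and are congruent to $\det x$ and $1$ modulo $\m$. It follows that
\[
\Lambda_\red=\begin{bmatrix}R&B^+\\B^-&R\end{bmatrix}
\quad\text{and}\quad
J_\red=\begin{bmatrix}B^+B^-&B^+\\B^-&B^+B^-\end{bmatrix}
\]
for $R$-modules $B^\pm$ with $B^+B^-\subseteq\m$. We write $u^+(b)=\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]$ and $u^-(b)=\left[\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right]$.

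\begin{lemma}\label{l:roots}
The group $G_\red$ contains $u^+(B^+)$ and $u^-(B^-)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup of $G_\red$ of determinant $1$, so that $G_\red=D\Gamma$. Let $\mathfrak r$ be the radical of $\Lambda_\red$ and put $\Gamma_j\coloneqq\Gamma\cap(1+\mathfrak r^j)$. Then $\Gamma=\Gamma_1$. Each $\Gamma_j/\Gamma_{j+1}$ is an $\F_p$-vector space that is central in $\Gamma/\Gamma_{j+1}$, and $\delta$ acts on it diagonalizably with eigenvalues among $1,\gamma,\gamma^{-1}$.

We first recall, following Boston \cite{Boston}, that an eigenvector with eigenvalue $\theta\in\{1,\gamma,\gamma^{-1}\}$ lifts to some $y\in\Gamma_j$ with $\delta y\delta^{-1}=y^\theta$. Suppose that $\delta y\delta^{-1}=y^\theta z$ with $z\in\Gamma_i$ and $i>j$, and work modulo $\Gamma_{i+1}$. Multiplying $y$ by an element of $\Gamma_i$, we can arrange that $z$ lies in the $\theta$-eigenspace. Conjugating $p-1$ times then gives $y=yz^{(p-1)\theta^{p-2}}$, so $z=1$. Letting $i$ grow yields the lift.

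If $\theta=1$, then $y$ is diagonal. Suppose that $\theta=\gamma$, and look at a single factor $K_v$. There $y^\gamma$ is a linear combination of $1$ and $y$, whereas $\delta$ scales the two off-diagonal entries by the distinct numbers $\gamma^{\pm1}$. So $y$ is triangular. Its diagonal entries are $1$-units satisfying $a^\gamma=a$, so they equal $1$. Then $y^\gamma=1+\gamma(y-1)$, and $y$ is upper triangular and unipotent. Similarly, $y$ is lower triangular and unipotent if $\theta=\gamma^{-1}$.

By successive approximation, every $x\in\Gamma$ can now be written as
\[
x=u^-(c)\diag(a,a^{-1})\,u^+(b)
\]
with all three factors in $\Gamma$. The top row of $x$ is $(a,ab)$. The $\Z_p$-module $B_0\coloneqq\{b:u^+(b)\in\Gamma\}$ is stable under $a^2$. As $a\in1+\m$ and $p$ is odd, it is stable under $a$. Applying this to $x^{-1}$ shows that $B_0$ is also stable under the lower right entry of $x$. So $B_0$ is stable under $\tr G_\red$, and is an $R$-module. It then contains the upper right entry of every element of $G_\red$, which gives $B_0=B^+$. The argument for $B^-$ is the same.
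\end{proof}

\begin{proposition}\label{p:large}
For every $p\geq5$, we have $S_p\subseteq G'$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:irr}, it remains to treat $S_\red$. Let $P$ be a Sylow pro-$p$ subgroup of $G$. The Frattini argument, applied to the kernel of $\overline\chi\colon G\to\F_p^\times$, gives $y\in G$ normalizing $P$ with $\chi(y)\equiv\gamma\pmod p$. The kernel of $\overline\chi$ on $G_\red$ is pro-$p$. So after multiplying $y$ by an element of $P$, we may assume that its image in $G_\red$ is $\delta$.

Let $b\in B^\pm$. By Lemma \ref{l:roots}, some $x\in P$ has image $u^\pm(b)$ in $G_\red$. The element $(y^2,x^2)\in G'$ is trivial away from $p$ by Lemma \ref{l:sylow}. Its irreducible component lies in $S_\irr\subseteq G'$, and its reducible component is $u^\pm(2(\gamma^{\pm2}-1)b)$. Since $2(\gamma^{\pm2}-1)$ is a unit, we obtain $u^\pm(B^\pm)\subseteq G'$.

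Every element of $S_\red$ has the form $u^-(c)\diag(a,a^{-1})u^+(b)$ with $c\in B^-$, $b\in B^+$, and $a\in1+B^+B^-$. Factoring $u^+(b)u^-(c)$ in this way shows that $G'$ contains the diagonal matrix with $a=1+bc$. The elements $1+bc$ topologically generate $1+B^+B^-$, since they span each quotient $\m^jB^+B^-/\m^{j+1}B^+B^-$. Hence $S_\red\subseteq G'$.
\end{proof}

\begin{remark}
For an elliptic curve with $B^+B^-=p^j\Z_p$, the group $S_p$ has index $p^{2j}-p^{2j-2}$ in $\SL_2(\Z_p)$. For $p^j=5,25,7$, this gives $24,600,48$, in agreement with the commutator indices computed in \cite{FGMR}.
\end{remark}

\section{Lie Rings Spanned by Inertia}\label{s:lie}

In this section and the next, $p\in\{2,3\}$. At these primes we give up a bounded power of $p$, which lets us avoid any classification of the residual images.

\subsection{Exponentials}

By a \emph{Lie ring} we mean a $\Z_p$-module of matrices that is closed under the bracket.

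\begin{lemma}\label{l:exp}
Let $L\subseteq\Lambda_p$ be a Lie ring and let $a\geq3$.
\begin{enumerate}
\item The set $\exp(p^aL)$ is a pro-$p$ group. It is topologically generated by the exponentials of any spanning set of $p^aL$.
\item Its commutators topologically generate $\exp(p^{2a}[L,L])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of degree $j$ of the Campbell--Hausdorff series is a combination of iterated brackets with coefficients in $p^{1-j}\Z_p$; see \cite[Chapter 6]{DDMS}. This property is preserved when such series are substituted into one another. For $X,Y\in p^aL$, the terms of degree $j\geq2$ thus lie in $p^{aj+1-j}[L,L]$, and so
\[
\log(e^Xe^Y)\in X+Y+p^{a+1}L,\qquad \log\,(e^X,e^Y)\in[X,Y]+p^{2a+1}[L,L].
\]
Part (1) follows from the first formula by successive approximation. By the second formula and Nakayama's lemma, the logarithms of the commutators span $p^{2a}[L,L]$. Part (2) is now part (1) for the Lie ring $[L,L]$.
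\end{proof}

\subsection{From Generators to the Whole Ring}

Call a $2\times2$ matrix \emph{admissible} if its characteristic polynomial is $(X-1)(X-\gamma)$, where $\gamma\in\Z_p^\times$ and either $\gamma=1$ or
\begin{equation}\label{e:adm}
\gamma^2\not\equiv1\pmod{16}\ \text{ if }p=2,\qquad \gamma^2\not\equiv1\pmod 9\ \text{ if }p=3.
\end{equation}
In all cases, the trace $1+\gamma$ divides $p^2$ in $\Z_p$.

\begin{proposition}\label{p:lie}
Let $\Gamma$ be $G_p$, or its projection to some of the factors $\GL_2(K_v)$. Let $\Sigma\subseteq\Gamma$ be a set of admissible elements that is stable under conjugation by $\Gamma$. Let $M$ be the $\Z_p$-span of $\{x-1:x\in\Sigma\}$, and let $\Lambda$ be the $\Z_p$-algebra generated by $\Sigma$. Then $M$ is stable under conjugation by $\Gamma$, and
\begin{enumerate}
\item $p^2[M,M]\subseteq M$,
\item $\exp(p^5M)\subseteq\Gamma$,
\item $p^{40g}[\Lambda,\Lambda]\subseteq[M,M]$.
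\end{enumerate}
\end{proposition}

\begin{proof}
Stability under conjugation is clear. From $x^{-1}=(\tr x-x)/\det x$, we get
\[
xZx^{-1}-x^{-1}Zx=\frac{\tr x}{\det x}\,[x-1,Z].
\]
Taking $x\in\Sigma$ and $Z\in M$ gives (1).

By (1), $p^2M$ is a Lie ring. So for (2) it suffices, by Lemma \ref{l:exp}, to show that $\exp(p^5(x-1))\in\Gamma$ for $x\in\Sigma$. If $\gamma=1$, this element is $x^{p^5}$. Otherwise $e\coloneqq(x-1)/(\gamma-1)$ is idempotent, and $\Gamma$ contains $x^{2t}=\exp(t\log(\gamma^2)e)$ for all $t\in\Z_p$. By \eqref{e:adm}, $\log(\gamma^2)$ divides $p^3$. This proves (2).

For (3), we first show that a derived Lie ring is stable under multiplication by certain traces, as in Pink's theory for odd $p$ \cite{Pink}. For $2\times 2$ matrices $X,Y,Z,W$ of trace zero, we have
\begin{equation}\label{e:identity}
4\tr(XY)\,[Z,W]=\bigl[[X,[Y,Z]],W\bigr]+\bigl[Z,[X,[Y,W]]\bigr]+\bigl[Y,[X,[Z,W]]\bigr].
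\end{equation}
Indeed, $\omega(Z,W,V)\coloneqq\tr([Z,W]V)$ is an alternating trilinear form on the $3$-dimensional space $\sll_2$. Every endomorphism $\phi$ of this space therefore satisfies
\[
\omega(\phi Z,W,V)+\omega(Z,\phi W,V)+\omega(Z,W,\phi V)=\operatorname{Tr}(\phi)\,\omega(Z,W,V).
\]
Now take $\phi=\ad X\circ\ad Y$. Its trace is $4\tr(XY)$, and its adjoint for the nondegenerate trace form is $\ad Y\circ\ad X$. This gives \eqref{e:identity}.

Let $L\coloneqq\{p^2(2Y-\tr Y):Y\in M\}$. By (1), this is a Lie ring of matrices of trace zero, and $[L,L]\subseteq[M,M]$. Let $R_1$ be the $\Z_p$-algebra generated by the elements $4\tr(XY)$ with $X,Y\in L$. By \eqref{e:identity}, $[L,L]$ is an $R_1$-module. Since $2XY=\tr(XY)+[X,Y]$ for $X,Y\in L$, the module
\[
\Lambda_1\coloneqq R_1+4R_1L
\]
is a ring. It satisfies $[\Lambda_1,\Lambda_1]\subseteq[L,L]$. As $\tr M\subseteq\Z_p$, it contains $8p^2M$, and hence $p^5M$.

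Finally, $\Lambda$ is spanned by products of at most $4g$ elements of $M$. To see this, consider the images in $\Lambda/p\Lambda$ of the spans of the products of length at most $j$. They increase strictly with $j$ until they fill $\Lambda/p\Lambda$, which has dimension at most $4g$, and Nakayama's lemma applies. Thus $p^{20g}\Lambda\subseteq\Lambda_1$, and (3) follows.
\end{proof}

\section{Handling the Primes \texorpdfstring{$p=2$ and $3$}{p = 2 and 3}}\label{s:small}

We now write $R_p=R_\ordi\times R_\sups$, separating the ordinary and supersingular places, and again use the same subscripts for the other objects. The group $G_\ordi$ is generated by admissible elements. We do not know this for $G_\sups$, so we begin by showing that the unipotent inertia elements generate nearly all of $\Lambda_\sups$.

\subsection{Twists}

For $p=2$, we need the following result of Vasiu and Zink \cite{VZ}. For each finite extension $F/\Q_p$ there is an integer $s=s(F)$ such that, for all finite flat commutative group schemes of $p$-power order over $\mathcal O_F$, the multiple by $p^s$ of any homomorphism between their generic fibers extends over $\mathcal O_F$.

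\begin{lemma}\label{l:twist}
There is an absolute constant $s_0$ with the following property. Let $\Q_2\subseteq F_1\subset F_2\subseteq\Q_2(\mu_8)$ with $[F_2:F_1]=2$. Let $W$ be a finite Galois subquotient of $B[2^\infty]$, where $B/F_1$ is an abelian variety with good reduction. Suppose that an automorphism $\iota$ of $W$ commutes with $\Gal(\overline F_1/F_2)$ and anticommutes with the other elements of $\Gal(\overline F_1/F_1)$. Then $2^{s_0}W=0$.
\end{lemma}

\begin{proof}
After an isogeny, $W$ is a subgroup of $B$. Let $\mathcal W$ be its closure in the N\'eron model. With $s=s(F_2)$, the map $2^s\iota$ extends to an endomorphism $f$ of $\mathcal W$ over $\mathcal O_{F_2}$. The conjugate of $f$ over $F_1$ is $-f$. As $F_2/F_1$ is totally ramified, $f$ and its conjugate agree on the special fiber. So $2f$ vanishes there.

Normalize the valuation so that $2$ has valuation $1$. The points of $2f(W)$ then lie in the formal group of $B$, with coordinates of valuation at least $1/4$. Doubling takes a point of valuation at least $w$ to one of valuation at least $\min(2w,w+1)$. So the points of $16f(W)$ have valuation at least $2$. The formal group has no nonzero torsion point of valuation greater than $1$, and thus $2^{s+4}W=0$. There are only finitely many choices of $F_2$.
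\end{proof}

\begin{lemma}\label{l:ssring}
Let $H\subseteq G_\sups$ be the closed subgroup generated by the images of all inertia groups at primes $\ell\neq p$, and let $R_0$ be the $\Z_p$-algebra generated by $\tr H$. In a suitable basis, the $\Z_p$-span of $H$ is $M_2(R_0)$ and $\Lambda_\sups=M_2(R_\sups)$. Moreover, $p^{2s_0}R_\sups\subseteq R_0$.
\end{lemma}

\begin{proof}
Let $v$ be supersingular. By Lemma \ref{l:inertia}, $\overline\rho_v$ is irreducible and the reduction of $H$ contains a nontrivial unipotent element. If this reduction had a stable line, the line would be unique. It would then be Galois stable, because $H$ is normal. So the reduction of $H$ is irreducible, and Lemma \ref{l:carayol} gives the first claim.

Every $x\in G_\sups$ normalizes $M_2(R_0)$. Since $R_0$ is semilocal, the Skolem--Noether theorem gives $x=\lambda y$, with $y\in\GL_2(R_0)$ and $\lambda$ a scalar. Choosing $z\in M_2(R_0)$ with $\tr(yz)=1$ shows that $\lambda=\tr(xz)\in R_\sups$. Taking determinants shows that $\lambda^2\in R_0^\times$. Hence $R_\sups$ is generated over $R_0$ by these scalars, and $\Lambda_\sups=M_2(R_\sups)$.

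The map $x\mapsto\lambda$ is a Galois character with values in $R_\sups^\times/R_0^\times$. It is killed by $2$ and unramified outside $p$. If $p=3$, it factors through $\Gal(\Q(\mu_3)/\Q)$, which is generated by the prime-to-$3$ part of $\sigma_3$. The trace of that element is $[\psi]+[\psi]^3\in\Z_3^\times$, where $[\psi]$ is the Teichm\"uller lift. The character is therefore trivial, and $R_0=R_\sups$.

If $p=2$, the character factors through $\Gal(\Q(\mu_8)/\Q)$. For a subfield $F\subseteq\Q(\mu_8)$, let $R(F)$ be the ring generated over $R_0$ by the scalars attached to $\Gal(\overline\Q/F)$. Then $R(\Q)=R_\sups$ and $R(\Q(\mu_8))=R_0$. Let $F\subset F'$ be either step of the tower $\Q\subset\Q(i)\subset\Q(\mu_8)$. We have
\[
R(F)=R(F')+\lambda R(F'),
\]
where $\lambda$ is attached to an element of $\Gal(\overline\Q/F)$ that is nontrivial on $F'$. The set $\mathfrak c\coloneqq\{r\in R(F'):r\lambda\in R(F')\}$ is an ideal of both rings, and $R(F)/\mathfrak c$ is free over $R(F')/\mathfrak c$ with basis $1,\lambda$. So $a+b\lambda\mapsto a-b\lambda$ defines an involution $\iota$ of $(R(F)/\mathfrak c)^2$. It commutes with $\Gal(\overline\Q/F')$ and anticommutes with the rest of $\Gal(\overline\Q/F)$.

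The module $R(F)^2$ lies in the rational Tate module of the product of those $A_i$ that have good reduction at $2$. Also, $2$ is totally ramified in $\Q(\mu_8)$. Lemma \ref{l:twist} thus applies to $(R(F)/(\mathfrak c,2^j))^2$ for every $j$, and gives $2^{s_0}\in\mathfrak c$. So $2^{s_0}R(F)\subseteq R(F')$ for both steps.
\end{proof}

\subsection{The Supersingular Part}

\begin{proposition}\label{p:ss}
For some $b=O(g)$, the group $G'$ contains every element of $1+p^b\Lambda_\sups$ of determinant $1$.
\end{proposition}

\begin{proof}
Put $\mathfrak s\coloneqq\sll_2(R_\sups)$. Let $\Sigma\subseteq G_p$ be the union of the images of the inertia groups at primes $\ell\neq p$, and let $M\subseteq\Lambda_p$ be as in Proposition \ref{p:lie}. Applying parts (1) and (3) of that proposition to $G_\sups$, together with Lemma \ref{l:ssring}, we see that the projection of $M$ to $\Lambda_\sups$ contains $p^{O(g)}\mathfrak s$.

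We next show that $M$ itself contains such a lattice. The prime-to-$p$ part of $\rho_p(\sigma_p)$ has finite order. Let $\zeta\in G_p$ be its $(p-1)$st power. Then $\zeta$ is trivial at the ordinary places. At the supersingular places it has eigenvalues $\xi^{\pm1}$, where $\xi$ is a root of unity of order $p+1$. The operator $\Ad\zeta-1$ preserves $M$ and kills $\Lambda_\ordi$. Hence $M$ contains $p^{O(g)}\mathfrak v$, where $\mathfrak v\coloneqq(\Ad\zeta-1)\mathfrak s$.

The element $\xi^2-1$ is a unit of $W(\F_{p^2})$. After extending scalars to this ring, $\zeta$ can be diagonalized, and $\mathfrak v$ becomes the module of all matrices with zero diagonal. Thus $\mathfrak v+[\mathfrak v,\mathfrak v]=\mathfrak s$. By Proposition \ref{p:lie}(1), we get $p^{O(g)}\mathfrak s\subseteq M$.

By Proposition \ref{p:lie}(2), there is $a=O(g)$ with $a\geq3$ such that $\exp(p^a\mathfrak s)$ is a normal pro-$p$ subgroup of $G_p$. We lift its elements to a Sylow pro-$p$ subgroup of $G$ and apply Lemma \ref{l:sylow}. This shows that $G'$ contains all commutators of $\exp(p^{a+1}\mathfrak s)$. Since $2\mathfrak s\subseteq[\mathfrak s,\mathfrak s]$, Lemma \ref{l:exp} gives $\exp(p^{2a+3}\mathfrak s)\subseteq G'$. We may take $b=2a+3$.
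\end{proof}

\subsection{The Ordinary Part}

This part includes all residually reducible places.

\begin{proposition}\label{p:ord}
For some $c=O(g)$, the group $G'$ contains every element of $1+p^cJ_\ordi$ of determinant $1$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of all admissible elements of $G_\ordi$. It contains the image of inertia at each $\ell\neq p$. It also contains the image of each $\sigma\in I_p$ for which $\chi(\sigma)$ satisfies \eqref{e:adm}. These $\sigma$ form the complement of a proper subgroup of $I_p$, so they generate $I_p$. Hence $\Sigma$ topologically generates $G_\ordi$, and it generates $\Lambda\coloneqq\Lambda_\ordi$ as a $\Z_p$-algebra. Let $M$ be as in Proposition \ref{p:lie}. Then $\exp(p^5M)$ is a normal pro-$p$ subgroup of $G_\ordi$.

Let $P$ be a Sylow pro-$p$ subgroup of $G$, and let $x,y\in P$ lift two elements of $\exp(p^5M)$. The image of $x$ in the $\F_p$-algebra $\Lambda_\sups/p\Lambda_\sups$, which has dimension at most $4g$, is unipotent. So $x^{p^{4g}}$ is trivial there. With $b$ as in Proposition \ref{p:ss} and $k\coloneqq 4g+b$, the supersingular component of $x^{p^k}$ then lies in $1+p^b\Lambda_\sups$. The same holds for $y$.

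Consider $(x^{2p^k},y^{2p^k})\in G'$. It is trivial away from $p$ by Lemma \ref{l:sylow}, and its supersingular component belongs to $G'$ by Proposition \ref{p:ss}. So its ordinary component belongs to $G'$ as well. Thus $G'$ contains all commutators of $\exp(p^{k+6}M)$. Lemma \ref{l:exp}, for the Lie ring $p^2M$, and Proposition \ref{p:lie}(3) now give
\begin{equation}\label{e:ord}
\exp\bigl(p^{O(g)}[\Lambda,\Lambda]\bigr)\subseteq G'.
\end{equation}

It remains to compare $[\Lambda,\Lambda]$ with $J_\ordi$. This ideal is spanned by the products $wZ$ with $w\in\Lambda$ and $Z\in[\Lambda,\Lambda]$. As $\tr Z=0$, we have
\[
2wZ-\tr(wZ)=\tr(w)Z+[w,Z].
\]
The right side lies in $[\Lambda,\Lambda]$, because $\tr w$ is a central element of $\Lambda$. So $2X\in[\Lambda,\Lambda]$ for every $X\in J_\ordi$ of trace zero. For $c\geq2$, an element of $1+p^cJ_\ordi$ of determinant $1$ equals $\exp(p^cX)$ for such an $X$. The proposition now follows from \eqref{e:ord}.
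\end{proof}

\section{The Adelic Index}\label{s:index}

\begin{proof}[Proof of Theorem \ref{t:main}]
The group $G'$ is closed, is contained in $S_A$, and contains $S_p$ for all $p\geq5$ by Proposition \ref{p:large}. This gives (1). Part (2) then follows from Propositions \ref{p:ss} and \ref{p:ord}. By (2), two elements of $S_A$ that are congruent modulo $6^{Cg}J_A$ lie in the same coset of $G'$. Hence
\[
[S_A:G']\leq\#\bigl(J_A/6^{Cg}J_A\bigr)\leq6^{4Cg^2}.\qedhere
\]
\end{proof}

For each prime $p$, let $\mathcal I_p\subseteq R_p$ be the Eisenstein ideal, generated by the elements $\det(x-1)=1+\det x-\tr x$ with $x\in G_p$. The ring $R_p/\mathcal I_p$ is a quotient of $\Z_p$. If $\ell\neq p$ is a prime of good reduction, then $\#A(\F_\ell)$ is a multiple of the norm of $\det(\rho_p(\mathrm{Frob}_\ell)-1)$, so it lies in $\mathcal I_p$. We define the \emph{Eisenstein number} of $A$ by
\[
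n_A\coloneqq\prod_p\#(R_p/\mathcal I_p).
\]
It divides $\#A(\F_\ell)\cdot\#A(\F_{\ell'})$ for any two distinct primes $\ell,\ell'$ of good reduction.

\begin{lemma}\label{l:eis}
We have $n_A^{4g+1}\in J_A$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and consider the commutative ring $\overline\Lambda\coloneqq\Lambda_p/J_p$. The supersingular factor of $\Lambda_p$ is a matrix ring by Lemma \ref{l:carayol}, so it maps to zero. Hence $\tr\rho_p(\sigma)=1+\chi(\sigma)$ in $\overline\Lambda$ for all $\sigma\in I_p$.

Let $\mathfrak n\subseteq\overline\Lambda$ be the ideal generated by the elements $x-1$, for $x$ in the image of inertia at primes $\ell\neq p$. Each of these has square zero. Since $\dim_{\F_p}\mathfrak n/p\mathfrak n\leq4g$, at most $4g$ of them suffice to generate $\mathfrak n$. So $\mathfrak n^{4g+1}=0$.

The character $\Gal(\overline\Q/\Q)\to(\overline\Lambda/\mathfrak n)^\times\times\Z_p^\times$ given by $(\rho_p,\chi)$ is unramified outside $p$. Its image is therefore the image of $I_p$. As $\tr x=x+\det(x)x^{-1}$, it follows that $\tr x=1+\det x$ in $\overline\Lambda/\mathfrak n$ for all $x\in G_p$. Thus $\mathcal I_p$ maps into $\mathfrak n$. In particular $n_A\in\mathfrak n$, and $n_A^{4g+1}=0$ in $\overline\Lambda$.
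\end{proof}

\begin{proof}[Proof of Corollary \ref{c:index}]
Put $m\coloneqq6^{Cg}n_A^{4g+1}$. By Theorem \ref{t:main} and Lemma \ref{l:eis}, the group $G$ contains every element of $1+m\Lambda_A$ of determinant $1$. Since $\det G=\widehat\Z^\times$, every coset of $G$ in $U_A$ has a representative of determinant $1$. Therefore
\[
[U_A:G]\leq\#(\Lambda_A/m\Lambda_A)\leq m^{4g}.
\]
The remaining assertions follow from the Weil bound $\#A(\F_\ell)\leq(1+\sqrt\ell)^{2g}$, because $N\geq11$ and the two smallest primes not dividing $N$ are at most an absolute constant times $\log N$.
\end{proof}

\begin{remark}
The Eisenstein number does contribute to $[U_A:G_A]$. Let $p\geq5$ divide $n_A$, and use the basis of Section \ref{ss:red}. The lower right entry of $x\in G_\red$ is
\[
\frac{\gamma\tr x-\tr\delta x}{\gamma-1}\equiv1\pmod{\mathcal I_p}.
\]
It follows that $B^+B^-\subseteq\mathcal I_p$. This entry then defines a surjective homomorphism $U_A\to(R_p/\mathcal I_p)^\times$ that is trivial on $G_A$.
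\end{remark}

\end{document}
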